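\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Construction}{Construction}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ck}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Perfect difference families with arbitrary threshold\\ and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u<v$ be positive odd integers. A $(v,u,k,\lambda)$-perfect difference family (PDF) is a collection of $k$-sets of integers whose positive differences form exactly $\lambda$ copies of the integers between $u/2$ and $v/2$. Liu, Feng, Wang and Zhang settled the case $k=4$, $u=1$. We prove that, apart from finitely many pairs $(v,u)$, a $(v,u,4,\lambda)$-PDF exists if and only if $\lambda(v-u)\equiv0\pmod{12}$ and $v\geq13u$. In particular, the bound $m\geq2c-1$ of Bermond, Kotzig and Turgeon is sufficient for a perfect system of $m$ difference sets of size four with threshold $c$, with finitely many exceptions in total. For $k=5$ we show that the ratio $v/u$ has a sharp critical value, which lies between $44.59$ and $47$.

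The proofs rest on a continuous analogue of difference families, and on a theorem that converts continuous solutions into exact ones. As applications, we construct perfect difference matrices with five rows, and we answer, for large orders, two further questions of Liu, Feng, Wang and Zhang.
\end{abstract}

\section{Introduction}

In this paper $[a,b]$ always denotes a real interval. Unions of multisets respect multiplicities and are written as sums. For a finite set $F$ of integers, $\Delta^+F$ is the multiset $\{x-y:x,y\in F,\ x>y\}$.

\begin{Definition}
Let $u<v$ be positive odd integers. A \emph{$(v,u,k,\lambda)$-perfect difference family} (briefly PDF) is a collection $\mathcal F$ of $k$-subsets of $\{0,1,\dots,v-1\}$, called \emph{base blocks}, such that $\sum_{F\in\mathcal F}\Delta^+F$ consists of exactly $\lambda$ copies of each integer in $[u/2,v/2]$. Its \emph{threshold} is $(u+1)/2$. When $u=1$, it is called a $(v,k,\lambda)$-PDF.
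\end{Definition}

\subsection{Perfect difference families}

The study of $(v,k,1)$-PDFs goes back to Kotzig and Turgeon \cite{kt}. For $k=3$ they come from Skolem sequences, and for $k\geq6$ there are none. The case $k=4$ was the subject of a conjecture of Bermond, which Liu, Feng, Wang and Zhang proved for every index.

\begin{Theorem}\label{thm:known}{\rm\cite[Theorem 1.3]{lfwz}}
Let $v$ be odd. The conditions $\lambda(v-1)\equiv0\pmod{12}$ and $v\geq13$ are necessary for a $(v,4,\lambda)$-PDF. They are sufficient except when $\lambda=1$ and $v\in\{25,37\}$.
\end{Theorem}

Our main result extends this to all thresholds, up to finitely many pairs $(v,u)$.

\begin{Theorem}\label{thm:four}
There is an absolute constant $v_0$ with the following property. For all positive odd $u<v$ with $v\geq v_0$, and all $\lambda\geq1$, a $(v,u,4,\lambda)$-PDF exists if and only if
$$\lambda(v-u)\equiv0\pmod{12}\qquad\text{and}\qquad v\geq13u.$$
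\end{Theorem}

No $(v,u,k,\lambda)$-PDF has $k\geq6$ (Proposition \ref{prop:nec}), so the only larger block size is five. There are $(v,5,1)$-PDFs for $v=121$, for $v=161$, and for products of these orders (see \cite{mathon,my}). Ma and Yi \cite{my} deduced that blocks of size five can cover almost all of $\{1,\dots,n\}$. We obtain exact coverings with arbitrary index, and with thresholds up to the asymptotically largest possible value.

\begin{Theorem}\label{thm:five}
There is a constant $\rho$, with $44.59<(155+8\sqrt{386})/7\leq\rho\leq47$, such that:
\begin{enumerate}
\item[$(1)$] If a $(v,u,5,\lambda)$-PDF exists, then $v\geq\rho u$ and
\begin{equation}\label{eq:div}
\lambda(v-u)\equiv0\pmod{20},\qquad\lambda(v^2-u^2)\equiv0\pmod{16}.
\end{equation}
\item[$(2)$] For every $\eps>0$ there is $v_0(\eps)$ such that a $(v,u,5,\lambda)$-PDF exists whenever \eqref{eq:div} holds, $v\geq(\rho+\eps)u$ and $v\geq v_0(\eps)$.
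\end{enumerate}
\end{Theorem}

The proofs use neither Theorem \ref{thm:known} nor a computer search. We do not estimate $v_0$, and we do not determine $\rho$ exactly.

\subsection{Perfect systems of difference sets}

Thresholds first arose in the work of Bermond, Kotzig and Turgeon \cite{bkt} on antenna arrays.

\begin{Definition}
An \emph{$(m,k,c)$-perfect system of difference sets} (briefly PSDS) is a $(v,u,k,1)$-PDF with $m$ base blocks and threshold $c$. Thus $u=2c-1$ and $v=u+mk(k-1)$.
\end{Definition}

The spectrum for $k=3$ is known. It is necessary that $m\geq2c-1$ when $k=4$, and that $m\geq4c$ when $k=5$ (see \cite[Section 1.2]{lfwz}). For $k=4$, the cases $c=1,3$ were settled in \cite{lfwz}, and general $c$ was left as an open problem. Zhang, Zhou and Chang \cite{zzc} and Zhang, Ge and Wei \cite{zgw} then proved Laufer's conjecture \cite{laufer} that $m=2c-1$ is attained for every $c\neq2$. Further systems, in which $2c-1$ divides $5m$, are given in \cite{zgw}. Existence for one fixed $c\notin\{1,3\}$ and all large $m$ is listed as open in \cite[Section 5]{zzc}. The case $\lambda=1$ of Theorems \ref{thm:four} and \ref{thm:five} reads as follows.

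\begin{Theorem}
\begin{enumerate}
\item[$(1)$] With finitely many exceptional pairs $(m,c)$, an $(m,4,c)$-PSDS exists if and only if $m\geq2c-1$.
\item[$(2)$] Put $\rho'=(\rho-1)/10$, so that $4.359<\rho'\leq4.6$. An $(m,5,c)$-PSDS has $m$ even and $m\geq\rho'(c-\frac12)$. Conversely, for each $\eps>0$ one exists whenever $m$ is even, sufficiently large, and at least $(\rho'+\eps)c$.
\end{enumerate}
\end{Theorem}

\subsection{Organization of this paper}

Section \ref{sec:cont} introduces continuous difference families and states a decomposition theorem, which is proved in Section \ref{sec:dec}. Sections \ref{sec:four} and \ref{sec:five} prove Theorems \ref{thm:four} and \ref{thm:five}. Section \ref{sec:app} contains applications, and Section \ref{sec:end} discusses what remains open.

\section{Continuous difference families}\label{sec:cont}

Fix $k\geq4$. Let $E$ be the set of pairs $ij$ with $1\leq i<j\leq k$, and put $h=|E|$. A \emph{ruler} is a vector $x\in\R^k$, taken modulo constant vectors. Its entries are its \emph{marks}, and $x_e=x_j-x_i$ for $e=ij$. All measures are finite and nonnegative. We write $|\zeta|$ for the mass of $\zeta$, $\delta_d$ for the unit mass at $d$, and $\one_J$ for Lebesgue measure on $J$.

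\begin{Definition}
Put $\Delta x=\sum_{e\in E}\delta_{|x_e|}$. Let $\Ck_k$ be the cone of all measures $\int\Delta x\,d\mu(x)$, where $\mu$ is a measure on rulers. Let $J=[a,b]$ with $0\leq a<b$. We call $J$ \emph{$k$-feasible} if $\one_J\in\Ck_k$, and we call a representing measure $\mu$ a \emph{continuous difference family}. We call $J$ \emph{$k$-stable} if there is $\eps>0$ such that $\one_J+\zeta\in\Ck_k$ for every measure $\zeta$ on $J$ with $|\zeta|\leq\eps$.
\end{Definition}

Both properties are invariant under dilation. The perfect layered difference families of \cite{lfwz} give examples in which $\mu$ lives on finitely many line segments. We also need a version in which different pairs are sent to different intervals.

\begin{Definition}
A \emph{layout} is a partition of $E$ into nonempty classes $E_1,\dots,E_r$, together with compact intervals $J_1,\dots,J_r\subset[0,\infty)$ of positive length. Write $J_e=J_s$ for $e\in E_s$. Let $\Omega$ be the set of rulers with $x_e$ in the interior of $J_e$ for all $e$. The layout is \emph{robust} if:
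\begin{enumerate}
\item[(R1)] some measure $\mu$ satisfies $\int\sum_{e\in E_s}\delta_{x_e}\,d\mu(x)=\one_{J_s}$ for all $s$, and dominates a positive multiple of Lebesgue measure on $\Omega$;
\item[(R2)] for all $s$ and $d\in J_s$, there are $e\in E_s$ and a ruler $x$ such that $x_e=d$ and $x_f$ is in the interior of $J_f$ for all $f\neq e$.
\end{enumerate}
\end{Definition}

Fix a layout and $\lambda\geq1$. A \emph{symbol} is a pair $(s,d)$ with \emph{class} $s\in\{1,\dots,r\}$ and \emph{value} $d\in\Z$. For an integer ruler $x$ and $e\in E_s$, we regard $x_e$ as a symbol of class $s$, and we let $\partial x$ be the multiset of these $h$ symbols. A multiset of symbols is \emph{decomposable} if it is a sum of multisets $\partial x$.

For a multiset $X$ of symbols, let $\beta(X)\in\Z^{2r}$ record the number of elements and the sum of the values in each class. Extend $\beta$ linearly to integer combinations of symbols. We call $X$ \emph{balanced} if $\beta(X)$ lies in the group $\Lambda$ generated by all the vectors $\beta(\partial x)$. A symbol is \emph{full} in $X$ if its multiplicity is $\lambda$. For real $\eps,N>0$, we call $X$ \emph{$(\eps,N)$-close} if its values are positive, its multiplicities are at most $\lambda$, and for every $s$:
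\begin{itemize}
\item each value of class $s$ in $X$ is within $\eps N$ of $NJ_s$;
\item at most $\eps N$ symbols $(s,d)$ with $d\in NJ_s$ are not full.
\end{itemize}

\begin{Theorem}\label{thm:dec}
For every robust layout and every $\lambda$, there are $\eps>0$ and $N_0$ such that every balanced $(\eps,N)$-close multiset with $N\geq N_0$ is decomposable.
\end{Theorem}

We now prepare the applications of this theorem. Call $(v,u,\lambda)$ \emph{$4$-admissible} if $12\mid\lambda(v-u)$, and \emph{$5$-admissible} if \eqref{eq:div} holds. Replacing $\lambda$ by $\gcd(\lambda,30)$ preserves admissibility. Since a family may be repeated, we can assume $\lambda\leq30$ in all existence proofs.

\begin{Lemma}\label{lem:stable}
Let $k\in\{4,5\}$.
\begin{enumerate}
\item[$(1)$] If $\gamma<1/10$ and $[\gamma,1]$ is $k$-stable, then the layout with one class and interval $[\gamma,1]$ is robust.
\item[$(2)$] The parameters of a $(v,u,k,\lambda)$-PDF are $k$-admissible. Conversely, suppose that $\gamma_1<1/10$ and that $[\gamma,1]$ is $k$-stable for all $\gamma\in[0,\gamma_1]$. Then such a PDF exists for all $k$-admissible parameters with $u\leq\gamma_1v$ and $v$ sufficiently large.
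\item[$(3)$] If $[0,1]$ is $k$-stable, then some random ruler $y$ has every $y_e$ uniform on $[-\frac12,\frac12]$, and has a law that dominates a positive multiple of Lebesgue measure on $\{\max_e|y_e|<\frac12\}$. Moreover, for each strictly increasing integer ruler $z$, the layout with singleton classes and $J_e=[z_e-\frac12,z_e+\frac12]$ is robust.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $J=[\gamma,1]$ and $\Gamma=\int_\Omega\Delta x\,dx$. Then $\Gamma\leq C\one_J$ for some $C$. For small $\mu_0>0$, stability gives
$$\one_J-\mu_0\Gamma=(1-\mu_0C)\one_J+\mu_0(C\one_J-\Gamma)\in\Ck_k.$$
Sorting the marks yields (R1). For (R2), take consecutive gaps $d,\frac1{10},\dots,\frac1{10}$ if $d\leq\frac12$, and $k-1$ equal gaps with sum $d$ otherwise.

(2) Let $X$ consist of $\lambda$ copies of the integers in $[u/2,v/2]$, all in one class. Then $\beta(X)=(\lambda(v-u)/2,\ \lambda(v^2-u^2)/8)$. In $\sum_ex_e$, the consecutive gaps have coefficients $3,4,3$ if $k=4$, and $4,6,6,4$ if $k=5$. So $\Lambda$ is $6\Z\times\Z$ or $10\Z\times2\Z$, and $X$ is balanced exactly when the parameters are admissible. For each $\gamma\in[0,\gamma_1]$, part (1) and Theorem \ref{thm:dec}, with $N=v/2$, handle all large $v$ with $u/v$ in a neighbourhood of $\gamma$. Finitely many of these neighbourhoods cover $[0,\gamma_1]$.

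(3) Take the measure in (R1) for $[0,\frac12]$, normalize it, and permute the marks uniformly at random. This gives $y$. The law of $z+y$ satisfies (R1). For (R2), write $d=z_{ij}+a$, and move $z_i$ by $-a/2$ and $z_j$ by $a/2$.
\end{proof}

The next lemma is a limiting form of the classical product construction (see \cite{mathon}).

\begin{Lemma}\label{lem:inflate}
If $k\in\{4,5\}$ and a $(v,u,k,\lambda)$-PDF exists, then $[u,v]$ is $k$-feasible.
\end{Lemma}

\begin{proof}
Start from the $(13,4,1)$-PDF $\{0,1,4,6\}$ or the $(47,5,20)$-PDF of Appendix \ref{app}, and let $n=13$ or $47$ accordingly. Let $\xi$ be the zero vector with probability $1/n$, and otherwise a uniformly random base block in uniformly random order. Each $\xi_e$ is uniform on the integers of $[-n/2,n/2]$. For independent copies $\xi^1,\xi^2,\dots$, the ruler $y=\sum_in^{-i}\xi^i$ therefore has every $y_e$ uniform on $[-\frac12,\frac12]$. Adding $y$ to each block of the given PDF, and taking expectations, represents $\lambda\one_{[u/2,v/2]}$.
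\end{proof}

Stable intervals will be obtained by lowering the left endpoint of a feasible interval $[1,b]$, where $b\geq13$. For $t\in[0,1]$, put
\begin{equation}\label{eq:pi}
J=[2,b-1],\qquad\tau=\tfrac14(\delta_{-t}+2\delta_0+\delta_t),\qquad\pi=\one_{[1,b]}-\tau*\one_J.
\end{equation}
Then $\pi$ is a measure of mass $2$ on $[1,3]\cup[b-2,b]$. An \emph{arrangement} is a random ruler assembled from pieces of three kinds:
\begin{itemize}
\item a \emph{twin} at $y$, with marks $y-t/2$ and $y+t/2$;
\item a \emph{single} at $y$, with the mark $y+\xi$;
\item a \emph{bar} of length $d$, with marks $\xi$ and $d+\xi$.
\end{itemize}
Each single and each bar has its own independent uniform $\xi\in\{-t/2,t/2\}$. The \emph{load} of an arrangement is the sum of $\delta_y$ over all pairs of marks in different pieces, where $y$ is their distance when the shifts $\pm t/2$ are ignored. We always require $y\in J$. Then the expectation of $\Delta x$ is $\tau*\text{load}$, plus $\delta_t$ for each twin and $\delta_d$ for each bar.

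\begin{Lemma}\label{lem:extend}
Let $[1,b]$ be $k$-feasible, and let $0<\eps\leq1$. Suppose that for every $t\in[0,1]$ and every measure $\zeta$ on $[0,b]$ with $|\zeta|\leq\eps$, there is a measure on arrangements with $k$ marks, depending measurably on $t$, such that every arrangement contains a twin, the bar lengths are distributed as $\pi+\zeta$, and the total load is $\one_J$. Then $[a,b]$ is $k$-stable for all $0\leq a<1$.
\end{Lemma}

\begin{proof}
By \eqref{eq:pi}, $\one_{[1,b]}+\zeta+\kappa(t)\delta_t\in\Ck_k$, where $\kappa(t)$ is the total mass of the twins. In our applications $k\leq5$, so an arrangement has at most one bar and $\kappa(t)\geq|\pi|=2$; we take $k\leq5$ as part of the hypothesis. Also $\kappa(t)\leq|\one_J|\leq b$. Integrating against $dt/\kappa(t)$ over $[a,1]$ gives
$$\theta(\one_{[1,b]}+\zeta)+\one_{[a,1]}\in\Ck_k,\qquad\text{where}\quad\theta_0:=(1-a)/b\leq\theta\leq1.$$
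Adding $(1-\theta)\one_{[1,b]}$ shows that $\one_{[a,b]}+\theta\zeta\in\Ck_k$. This also holds for $\zeta=0$, so convexity gives $\one_{[a,b]}+\theta_0\zeta\in\Ck_k$.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:dec}

We prove Theorem \ref{thm:dec} by absorption. The idea of reducing a zero-sum remainder to pairs of constant sum, which are then handled by Montgomery's graphs, is taken from M\"uyesser and Pokrovskiy \cite{mp}. Our splitting and elimination steps are modelled on Keevash's clique exchanges \cite{keevash}, and Lemma \ref{lem:approx} is a form of regularity boosting \cite{gklo}. Besides Chernoff's inequality, we use two known results.

\begin{Theorem}\label{thm:kahn}{\rm(Pippenger's theorem, in the fractional form of Kahn \cite{kahn})}
For all $h$ and $\eta>0$ there is $\xi>0$ with the following property. Give nonnegative weights, of total $T$, to the edges of an $h$-uniform hypergraph. Suppose that the weight through each vertex is at most $1$, and the weight through each pair of vertices is at most $\xi$. Then there is a matching with at least $(1-\eta)T$ edges.
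\end{Theorem}

\begin{Theorem}\label{thm:mont}{\rm(Montgomery \cite{mont})}
For all large $n$ there is a bipartite graph of maximum degree at most $100$, with sides $U$ and $V_0\cup V$, where $|U|=3n$ and $|V_0|=|V|=2n$, such that $U$ can be matched onto $V_0\cup V'$ for every $n$-subset $V'$ of $V$.
\end{Theorem}

Fix a robust layout and $\lambda$. The \emph{depth} of a symbol $(s,d)$ is the distance from $d/N$ to $\R\setminus J_s$. The depth of an integer ruler is the least depth of its symbols. A \emph{host} of $(s,d)$ is an integer ruler $x$, with a pair $e\in E_s$, such that $x_e=d$ and all other $x_f$ have depth at least $5\alpha$. Here $\alpha>0$ is fixed so that, for large $N$:
\begin{itemize}
\item every symbol $(s,d)$ with $d/N$ within $\alpha$ of $J_s$ has a host;
\item some integer ruler has depth at least $5\alpha$.
\end{itemize}
Such an $\alpha$ exists by (R2) and compactness, because moving one mark slightly turns a witness for $d$ into a witness for any nearby value.

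Constants implied by $O(\cdot)$ depend only on the layout and $\lambda$, unless a subscript says otherwise. We choose $\eps$, $p$, $\eta$ and $1/N$ in this order, each sufficiently small in terms of everything before it.

\subsection{Signed decompositions}

Write $\|H\|$ for the sum of the absolute values of the coefficients of $H$.

\begin{Lemma}\label{lem:signed}
Every balanced integer combination $H$ of symbols of depth at least $4\alpha$ is a sum of $O(\|H\|)$ terms $\pm\partial x$, with each $x$ of depth at least $3\alpha$.
\end{Lemma}

\begin{proof}
Fix $z$ of depth at least $5\alpha$. We have $\beta(\partial(z+y))=\beta(\partial z)+\Phi(y)$ for a fixed integral linear map $\Phi$. Hence $\beta(H)=n\beta(\partial z)+\Phi(y)$ for an integer $n$ and an integer ruler $y$. Here $|n|\leq\|H\|$ and $\Phi(y)=O(N\|H\|)$. Since $\Phi$ has a linear right inverse on its image lattice, we may take $y=O(N\|H\|)$. Write $y$ as a sum of $O(\|H\|)$ integer rulers $y^i$ with all $|y^i_e|\leq\alpha N$. After subtracting $n\partial z+\sum_i(\partial(z+y^i)-\partial z)$, we may assume that $\beta(H)=0$.

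Now treat each class $s$ separately, and write $\langle d\rangle$ for $(s,d)$. A \emph{parallelogram} is a combination
$$\langle d\rangle-\langle d+a\rangle-\langle d+b\rangle+\langle d+a+b\rangle,$$
where $\langle d\rangle$ has depth at least $4\alpha$ and $0\leq a,b\leq\alpha N/2$. If $x$ hosts $\langle d\rangle$ at the pair $ij$, and $\mathbf e_i,\mathbf e_j$ are the unit vectors, this combination equals
$$\partial x-\partial(x+a\mathbf e_j)-\partial(x-b\mathbf e_i)+\partial(x+a\mathbf e_j-b\mathbf e_i).$$
These four rulers have depth at least $3\alpha$. So it suffices to reduce the class $s$ part of $H$ to zero using $O(\|H\|)$ parallelograms.

Its coefficients sum to zero. It is therefore a sum of $O(\|H\|)$ expressions $\pm(\langle d+a\rangle-\langle d\rangle)$, with $d$ and $a$ as above. Let $d_0$ be the least value of depth at least $4\alpha$, and put $D(a)=\langle d_0+a\rangle-\langle d_0\rangle$. Using $O(1)$ parallelograms, translate each expression to $\pm D(a)$. The signed sum of the numbers $a$ is zero, as $\beta(H)=0$. For $a\geq b$, one parallelogram replaces $D(a)-D(b)$ by $D(a-b)$. Repeat this, with either overall sign, until all expressions have the same sign. They then all equal $D(0)=0$.
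\end{proof}

\subsection{Absorbers}

Let $M=\lfloor\alpha N/(2h)\rfloor$. For $e=ij$, let $W_e$ be the set of integer vectors with $w_i=w_j=0$ and all other entries in $[0,M]$. Given vectors $w^e\in W_e$ and a set $S\subseteq E$, write $w^S=\sum_{e\in S}w^e$. Then $|w^S_f|\leq\alpha N/2$, and $w^S_f$ depends only on $S\setminus\{f\}$. We use three operations, each with a tuple of vectors $w^e$ as its \emph{parameter}.

\smallskip\noindent\textbf{Hosting.} Let $x$ host a symbol of positive value at $e$. Choose $w^e$ and take the ruler $x+w^e$. The \emph{new symbols} are $x_f+w^e_f$ for $f\neq e$. They have depth at least $4\alpha$.

\smallskip\noindent\textbf{Splitting.} Let $x$ have depth at least $3\alpha$. Choose all $w^e$ and use the identity
$$\partial x=\sum_{\emptyset\neq S\subseteq E}(-1)^{|S|+1}\partial(x+w^S).$$
The new symbols are $x_f+w^S_f$ for $f\notin S\neq\emptyset$. Each occurs twice on the right, in the terms $S$ and $S\cup\{f\}$, with opposite signs. The symbol $x_f$ occurs in the term $\{f\}$. This proves the identity.

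\smallskip\noindent\textbf{Elimination.} Let $x$ and $y$ have depth at least $5\alpha/2$, and let $x_e=y_{e'}$ as symbols. Fix a permutation $\sigma$ of the coordinates such that $(\sigma w)_{e'}=w_e$ for all $w$. It induces a bijection $f\mapsto f'$ of $E$ with $(\sigma w)_{f'}=\pm w_f$ and $\sigma W_f=W_{f'}$. Choose $w^f$ for $f\neq e$ and use
$$\partial x-\partial y=\sum_{\emptyset\neq S\subseteq E\setminus\{e\}}(-1)^{|S|+1}\bigl(\partial(x+w^S)-\partial(y+\sigma w^S)\bigr).$$
For each $S$, the new symbols are $x_e+w^S_e$, together with $x_f+w^S_f$ and $(y+\sigma w^S)_{f'}$ for $f\notin S\cup\{e\}$. The first cancels inside its bracket, and the others cancel as in splitting. The common symbol $x_e$ has disappeared. The other $2h-2$ given symbols occur once each, with their original signs. The elimination is \emph{proper} if the $2h-1$ given symbols are distinct.

\smallskip
An operation has at most $C:=h2^h$ new symbols, all of depth at least $2\alpha$. They have two further properties.
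\begin{enumerate}
\item[(P1)] A new symbol takes any given value for at most a fraction $1/M$ of the parameters.
\item[(P2)] In a hosting, a splitting or a proper elimination, two new symbols coincide for at most a fraction $1/M$ of the parameters.
\end{enumerate}
Property (P1) holds because new symbols are nonconstant affine functions of the parameter. For (P2), it suffices to show that two new symbols of the same class are different functions. If their linear parts agree, they have the same set $S$. In a proper elimination their constant terms then differ. In a hosting or splitting, the constant terms are $x_f$ and $x_{f^*}$ with $f\neq f^*$. For $g\in S$, the nonzero linear form $y\mapsto y_f-y_{f^*}$ vanishes on $W_g$, so it is a nonzero multiple of $y_g$. Since $x_g>0$, we get $x_f\neq x_{f^*}$.

\begin{Construction}\label{con}
Let $L$ be a balanced multiset of symbols of positive value, each of which has a host.
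\begin{enumerate}
\item Apply hosting to every element of $L$. The resulting rulers decompose $L+L'$, where $L'$ is the multiset of their new symbols. In particular, $L'$ is balanced.
\item Apply Lemma \ref{lem:signed} to $-L'$. Among the occurrences of symbols in its terms, tag one negative occurrence for each element of $L'$. Divide the rest into pairs with equal symbols and opposite signs.
\item Split every term of Step 2. Each of those occurrences now lies in a term $x+w^e$ of its own, with unchanged sign.
\item For every pair from Step 2, apply elimination to the two terms containing it.
\end{enumerate}
After $O(|L|)$ operations we obtain
\begin{equation}\label{eq:PN}
L=\sum_{x\in\mathcal P}\partial x-\sum_{x\in\mathcal N}\partial x.
\end{equation}
The rulers of Step 1 belong to $\mathcal P$. All other terms consist of new symbols only. Every new symbol accounts for exactly one occurrence in $\mathcal P$ and one in $\mathcal N$.
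\end{Construction}

By \eqref{eq:PN}, both $A=\sum_{x\in\mathcal N}\partial x$ and $A+L$ are decomposable. We call $A$ an \emph{absorber} for $L$. Suppose that $|L|=O(1)$ and that $O(\eps N)$ symbols are forbidden. By (P1) and (P2), we can choose each parameter so that the new symbols are distinct, are not forbidden, and differ from all symbols seen earlier. All eliminations are then proper. Thus $L$ has an absorber that is a set of $O(1)$ permitted symbols.

\subsection{Approximate decompositions}

\begin{Lemma}\label{lem:approx}
If $Y$ is balanced and $(2\eps,N)$-close, then $Y-L$ is decomposable for some submultiset $L$ of $Y$ with $|L|\leq\eta N$.
\end{Lemma}

\begin{proof}
For a weight function $\omega$ on integer rulers, write $\partial\omega=\sum_y\omega(y)\partial y$. We first find $\omega\geq0$ with $\partial\omega=Y$ and all weights $O_\eps(N^{2-k})$.

\emph{Discretization.} Let $\mu$ satisfy (R1), dominating $\mu_0$ times Lebesgue measure on $\Omega$. For a real ruler $x$ with $x_1=0$, put $\hat x_i=\lfloor Nx_i+\xi_i+\theta\rfloor$. Here the $\xi_i$ are uniform on $[0,\eps N]$, $\theta$ is uniform on $[0,1]$, and all are independent. Define
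$$\omega_0(y)=\lambda N\int\Pr(\hat x=y)\,d\mu(x)=O_\eps(N^{2-k}).$$
Given the $\xi_i$, the event $\hat x_{ij}=d$ has probability $\max\{0,1-|d-Nx_{ij}-\xi_j+\xi_i|\}$. So $\Pr(\hat x_e=d)=\psi(d-Nx_e)$, where $\psi$ is a probability density on $[-\eps N-1,\eps N+1]$ that does not depend on $e$. The coefficient of $(s,d)$ in $\partial\omega_0$ is therefore $\lambda N\int_{J_s}\psi(d-Nt)\,dt$. It is at most $\lambda$, it equals $\lambda$ at depth at least $2\eps$, and it vanishes if $d/N$ is more than $2\eps$ from $J_s$.

Suppose that $y$ has depth at least $\alpha$. For fixed $\xi_i$ and $\theta$, the rulers $x$ with $\hat x=y$ form a cube of side $1/N$ inside $\Omega$. Hence $\omega_0(y)\geq\mu_0N^{2-k}$.

Set the weight to zero on all rulers containing a symbol that is not full in $Y$. Then round the remaining weights down very slightly to rational numbers. Call the result $\omega_1$. The total weight lost is $O(\eps N)$. So $H=Y-\partial\omega_1$ has coefficients in $[0,\lambda]$, and $\|H\|=O(\eps N)$.

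\emph{Correction.} Let $K$ be a common denominator of the weights. Then $KH$ is balanced. Apply Construction \ref{con} to $KH$, choosing each parameter uniformly among those whose new symbols are all full in $Y$. Coincidences are allowed here. By (P1), at least half of the parameters are always available. Let $\omega_2(y)$ be $1/K$ times the expected signed multiplicity of $y$ in \eqref{eq:PN}. Then $\partial\omega_2=H$.

A ruler $y$ can arise in Step 1 from at most $h\lambda K$ elements, each with probability $O(N^{2-k})$. These contributions are positive. We claim that every other term equals $y$ with probability $O(N^{1-k})$.
\begin{itemize}
\item Consider the term $x+w^e$ that carries a given tagged occurrence. By (P1), the tagged symbol belongs to $y$ with probability $O(1/N)$. Given Steps 1 and 2, the vector $w^e$ has the required value with probability $O(N^{2-k})$.
\item Any remaining term is a ruler of Step 2 plus several parameter vectors. These include some $w\in W_e$ and $w'\in W_f$ with $e\neq f$. They come from at most two operations, so given Steps 1 and 2 their joint law is at most four times the uniform law. Fix the other vectors. Then $w+w'$ is prescribed. This determines $w'_e$, and $w'$ determines $w$. The probability is $O(1/N)\cdot O(N^{2-k})$.
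\end{itemize}
There are $O(K\eps N)$ such terms, so they contribute $O(\eps N^{2-k})$ to $\omega_2(y)$. They contribute only if $y$ has depth at least $2\alpha$ and all its symbols are full, and then $\omega_1(y)\geq\mu_0N^{2-k}/2$. As $\eps$ is small, $\omega=\omega_1+\omega_2$ is as required.

\emph{Rounding.} Discard the $O(N^{k-2})$ rulers in the support of $\omega$ that have a repeated symbol. Their total weight is $O_\eps(1)$. Form an $h$-uniform hypergraph whose vertices are the individual copies of the symbols in $Y$. Divide the weight of each remaining ruler equally among all ways to choose copies of its symbols. Each vertex has weight at most $1$. Two distinct symbols lie together in $O(N^{k-3})$ of the rulers, so each pair of vertices has weight $O_\eps(1/N)$. The total weight is $|Y|/h-O_\eps(1)$. Theorem \ref{thm:kahn} completes the proof.
\end{proof}

\subsection{Completing the decomposition}

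Let $X$ be balanced and $(\eps,N)$-close. From now on, ``full'' refers to $X$.

Choose a set $\Q_0$ of $O(1)$ integer rulers such that every integer ruler $x$ of depth at least $2\alpha$ satisfies $\max_e|(q^0-2x)_e|\leq\alpha N/2$ for some $q^0\in\Q_0$. Let $g=(2,4,\dots,2^k)$, so that the numbers $g_e$ are nonzero and distinct. Put
$$\Q=\{q^0+jg:\ q^0\in\Q_0,\ 1\leq j\leq3h^2C\}.$$

\begin{Lemma}\label{lem:template}
Let $R$ be a set of $O(pN)$ full symbols of depth at least $\alpha$. There is a set $Z\supseteq R$ of $O(pN)$ full symbols with the following property. If a subset $B$ of $R$ is a (possibly empty) sum of expressions $\partial x+\partial(q-x)$ with $q\in\Q$, then $Z-B$ is decomposable.
\end{Lemma}

\begin{proof}
We make $O(pN)$ hostings and absorbers. Each uses distinct full symbols that lie outside $R$ and have not been used before. This is possible because only $O(\eps N)$ symbols are ever forbidden. First, hosting each $a\in R$ gives a set $T(a)$ of new symbols such that $a+T(a)$ is decomposable.

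For $q\in\Q$ and $e\in E_s$, a \emph{$(q,e)$-pair} is a pair of distinct symbols of $R$ in class $s$ whose values sum to $q_e$. Ignore any $q$ for which some $e$ has no such pair, since it cannot occur in $B$. Take the graph of Theorem \ref{thm:mont} with $|R|\leq n=O(pN)$, and split $V$ into two $n$-sets $V_1$ and $V_2$. Do the following separately for each $q$.

For each $e$, give each $(q,e)$-pair $\{a,a'\}$ its own vertex $y\in V_1$, and put $P_{e,y}=T(a)+T(a')$. For each $y\in V_0\cup V_2$, host both members of some $(q,e)$-pair afresh, and let $P_{e,y}$ be the set of new symbols. Any choice of one $(q,e)$-pair for every $e$ has the same image under $\beta$ as $\partial0+\partial q$. Hence every sum $\sum_eP_{e,y_e}$ is balanced. Call the following sums \emph{bundles}:
\begin{itemize}
\item $\sum_eP_{e,y_e}$, for each vertex of $U$ and each choice of neighbours $y_e$ of that vertex for which the summands are defined;
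\item $\sum_eP_{e,y}$, for each $y\in V_2$.
\end{itemize}
There are $O(n)$ bundles, each of size $O(1)$. Give each its own absorber. Let $Z$ be the set of all symbols in $R$, the sets $T(a)$, the sets $P_{e,y}$ and the absorbers, taken over all $q$.

Let $B$ be as stated. Remove $a+T(a)$ for every $a\in R\setminus B$. Suppose that $q$ occurs in $j$ of the expressions forming $B$. For each $e$, these supply $j$ distinct $(q,e)$-pairs $\{x_e,q_e-x_e\}$. Over all $q$ and $e$, these pairs partition $B$. For each $e$, match $U$ onto the union of $V_0$, the $j$ corresponding vertices of $V_1$, and the first $n-j$ vertices of $V_2$. At each vertex of $U$, select the bundle given by its $h$ partners. Select also the bundles of the last $j$ vertices of $V_2$.

The selected bundles partition what remains of $Z-B$ outside the absorbers. Decompose each together with its absorber, and decompose the other absorbers on their own.
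\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The \emph{reflections} of $(s,d)$ are those symbols $(s,q_e-d)$, with $q\in\Q$ and $e\in E_s$, that have depth at least $\alpha$. The \emph{cloud} of an operation with a given parameter is the set of its new symbols and all their reflections. It has size $O(1)$. By (P1), a given symbol lies in the cloud for a fraction $O(1/N)$ of the parameters.

There are $N^{O(1)}$ possible inputs for hostings, splittings and proper eliminations. For each input, (P1) and (P2) let us greedily select $\lceil\eps N\rceil$ parameters, each with distinct new symbols, whose clouds are pairwise disjoint and consist of full symbols. Put each full symbol of depth at least $\alpha$ into $R$ independently with probability $p$. By Chernoff's inequality and a union bound, we can fix $R$ so that $|R|=O(pN)$ and, for every input, at least $p'N$ of the selected clouds lie in $R$. Here $p'=\eps p^{O(1)}$.

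Take $Z$ from Lemma \ref{lem:template}. It is decomposable, and $|Z|\leq\eps N$. So $Y=X-Z$ is balanced and $(2\eps,N)$-close. Take $L$ from Lemma \ref{lem:approx}; it is balanced too.

Run Construction \ref{con} on $L$. In each operation, use a selected cloud in $R$ that avoids all earlier clouds and all symbols of earlier terms. This is possible because $O(\eta N)<p'N$, and it makes all eliminations proper. The resulting absorber $A=\sum_{x\in\mathcal N}\partial x$ is a subset of $R$.

For each $x\in\mathcal N$ in turn, we now choose $q(x)\in\Q$. We require that the symbols of $q(x)-x$ be distinct, lie in $R\setminus A$, and differ from those chosen for earlier members of $\mathcal N$. Take $q^0\in\Q_0$ close to $2x$, and consider $q=q^0+jg$. The ruler $q-x$ has depth at least $\alpha$, so its symbols are reflections of those of $x$. They therefore lie in at most $h$ clouds, which do not depend on $j$ and are contained in $R$.

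The clouds we used are pairwise disjoint, and each new symbol occurs in just one member of $\mathcal N$. So these $h$ clouds contain at most $hC$ elements of $A$, and at most $hC$ previously chosen reflections. Each of these excludes at most $h$ values of $j$. Repetitions within $q-x$ exclude at most $h^2$ more. Since $2h^2C+h^2<3h^2C$, a suitable $j$ exists.

Put $A^*=\sum_{x\in\mathcal N}\partial(q(x)-x)$. Then
$$X=(Y-L)+(L+A)+A^*+(Z-A-A^*).$$
All four summands are decomposable, the last by Lemma \ref{lem:template}.
\end{proof}

\section{Existence of $(v,u,4,\lambda)$-PDFs}\label{sec:four}

The counting argument of \cite{bkt} works for every index.

\begin{Proposition}\label{prop:nec}
A $(v,u,4,\lambda)$-PDF has $v\geq13u$. No $(v,u,k,\lambda)$-PDF exists for $k\geq6$.
\end{Proposition}

\begin{proof}
Let the family have $\lambda N$ blocks, so that $v=u+k(k-1)N$. The sum of any $\lambda y$ of its differences lies between $\lambda y(u+y)/2$ and $\lambda y(v-y)/2$. If in every block some $i$ differences have the same sum as some $j$ others, it follows that $i(u+iN)\leq j(v-jN)$.

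For $k=4$, the three gaps sum to the largest difference. Taking $(i,j)=(3,1)$ gives $u\leq N$, that is, $v\geq13u$. For $k=6$, the nine differences spanning at most two gaps have the same sum as the three spanning at least four. This gives $u\leq0$, a contradiction. For $k>6$, replacing each block by all its $6$-subsets gives a PDF with block size six.
\end{proof}

\subsection{$v/u$ bounded away from $13$}

\begin{Lemma}\label{lem:4stable}
The interval $[\gamma,1]$ is $4$-stable for all $0\leq\gamma<1/13$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:inflate}, $[1,13]$ is $4$-feasible. We apply Lemma \ref{lem:extend} with $b=13$ and $J=[2,12]$.

To a bar of length $d$ add a twin at $y$. Take $y$ uniform on $[d+2,12]$ if $d\leq7$, and on $[2,d-2]$ if $d>7$. The load is $2\delta_y+2\delta_{|y-d|}$. Its average is supported on $J$, with density at most $4/(10-\min\{d,14-d\})$.

The measure $\pi$ is symmetric about $7$. On $[1,3]$, it arises from $\one_{[1,2]}$ by moving density $\frac14$ from $[2-t,2]$ to $[2,2+t]$. The integral of an increasing function over this part is largest when $t=1$. Hence bars distributed as $\pi$ produce a load of density at most
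$$2\left(\frac34\int_1^2\frac{4\,dy}{10-y}+\frac14\int_2^3\frac{4\,dy}{10-y}\right)=6\ln\frac98+2\ln\frac87<0.98.$$
Bars distributed as $\zeta$ add at most $\frac43|\zeta|$. So the load is at most $\one_J$ when $|\zeta|\leq0.01$. Two twins at distance $y$ have load $4\delta_y$, and such arrangements supply the rest of $\one_J$.
\end{proof}

\subsection{$v/u$ close to $13$}

Here we decide in advance which of the six positions in a block each difference will occupy.

\begin{Lemma}\label{lem:critical}
There is $\eps_0>0$ such that a $(v,u,4,\lambda)$-PDF exists for all $4$-admissible parameters with $13u\leq v\leq(13+\eps_0)u$ and $v$ sufficiently large.
\end{Lemma}

\begin{proof}
By Lemmas \ref{lem:4stable} and \ref{lem:stable}(3), the ruler $z=(0,1,4,6)$ gives a robust layout. Its $j$-th class is the pair $e$ with $z_e=j$, and $J_j=[j-\frac12,j+\frac12]$. Take $\eps<1$ from Theorem \ref{thm:dec}, valid for all $\lambda\leq30$.

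Put $N=(v-u)/12$, $m=\lambda N\in\Z$ and $n=(v-13u)/2\in\Z$. Then $u/2=N/2-n/12$ and $0\leq n\leq\eps_0N$. List the $6m$ required differences in nondecreasing order, and cut the list into six classes of $m$ consecutive entries. The sum of the first $j$ classes is
$$P_j=\lambda\int_{u/2}^{u/2+jN}y\,dy+O(1)=\lambda N^2\frac{j(j+1)}2-\frac{\lambda Nnj}{12}+O(1),$$
with no error term if $n=0$. Write $P_6=21t+r$ with integers $t$ and $0\leq r<21$. The ruler $x=(0,t-r,4t,6t)$ has differences
$$(T_1,\dots,T_6)=(t-r,\ 2t,\ 3t+r,\ 4t,\ 5t+r,\ 6t),$$
whose sum is $P_6$. We shall adjust the classes so that their sums become $T_1,\dots,T_6$. For $1\leq j\leq5$, put
$$D_j=T_1+\dots+T_j-P_j=\lambda Nn\frac{j(6-j)}{84}+O(1).$$
If $n=0$, then $r=0$ and $D_j=0$. If $n\geq1$, the main term dominates for large $N$. In both cases $0\leq D_j\leq\lambda\eps_0N^2$.

Let $\ell=\lfloor\eps N/4\rfloor$, and consider the $\ell$ entries on each side of the $j$-th cut. Consecutive entries differ by at most $1$. So the sums of $\ell$ of these $2\ell$ entries take every integer value between their minimum and their maximum. These extremes differ by at least $\ell\lfloor\ell/\lambda\rfloor$, which exceeds $D_j$ when $\eps_0$ is small. We can therefore redistribute the $2\ell$ entries, keeping $\ell$ in each class, so that class $j$ gains $D_j$ and class $j+1$ loses $D_j$.

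Do this at all five cuts. The resulting multiset $X$ of symbols has $\beta(X)=\beta(\partial x+(m-1)\partial0)$, so it is balanced. Its $j$-th class differs from $\lambda$ copies of $\Z\cap NJ_j$ only within distance $\ell+n+2$ of the endpoints of $NJ_j$. Thus $X$ is $(\eps,N)$-close, and Theorem \ref{thm:dec} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Necessity follows from Lemma \ref{lem:stable}(2) and Proposition \ref{prop:nec}. For sufficiency, use Lemma \ref{lem:critical} if $v\leq(13+\eps_0)u$. Otherwise use Lemmas \ref{lem:4stable} and \ref{lem:stable}(2), with $\gamma_1=1/(13+\eps_0)$.
\end{proof}

\section{Existence of $(v,u,5,\lambda)$-PDFs}\label{sec:five}

Define
$$\rho=\inf\{b>1:\ [1,b]\text{ is $5$-feasible}\}.$$
By Lemma \ref{lem:inflate} and Appendix \ref{app}, $\rho\leq47$.

\subsection{A lower bound for $\rho$}

Write $y_+=\max\{y,0\}$.

\begin{Lemma}\label{lem:ineq}
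Let $s\geq3t>0$, and put $G(y)=\sum_{i=0}^3(y-s-it)_+-\frac32y-(t-y)_+$. Every ruler with $x_1\leq\dots\leq x_5$ satisfies $\sum_eG(x_e)\geq-9s-8t$.
\end{Lemma}

\begin{proof}
For $n\in\{0,\dots,4\}$, we have
\begin{equation}\label{eq:tangent}
\sum_{i=0}^3(y-s-it)_+\geq n(y-s)-\binom n2t.
\end{equation}
Let $S=\{e:x_e<t\}$, and let $\chi_e$ be its indicator. For any integers $0\leq n_e\leq4$,
$$\sum_eG(x_e)\geq\sum_e\left(n_e+\chi_e-\tfrac32\right)x_e-s\sum_en_e-t\left(|S|+\sum_e\binom{n_e}2\right).$$
The first sum on the right vanishes if the totals of $n_e+\chi_e$ over the pairs spanning the four gaps are $6,9,9,6$. Table \ref{tab} lists, up to reversing the ruler, every possible $S$ that does not contain three consecutive gaps. For each it gives such a choice of the $n_e$. Since $s\geq t$, this proves the bound in those cases.

Otherwise we may assume that $12,23,34\in S$. We always have $G(y)\geq-\frac32\max\{y,t\}$. So the six differences among the first four marks contribute at least $-15t$. We also have $G(y)\geq-\frac32s-\frac12t$ for all $y\geq0$: for $y\geq t$, average \eqref{eq:tangent} over $n=1,2$, and for $y<t$ use the previous bound. The total is therefore at least $-6s-17t\geq-9s-8t$.
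\end{proof}

\begin{table}[htb]\centering
\begin{tabular}{|l|ccccccc|c|c|}\hline
$S$&$n_{13}$&$n_{24}$&$n_{34}$&$n_{35}$&$n_{14}$&$n_{25}$&$n_{15}$&$\sum n_e$&$|S|+\sum\binom{n_e}2$\\\hline
$\emptyset$&0&1&0&0&2&2&4&9&8\\
$12$&0&1&0&0&2&3&3&9&8\\
$23$&0&1&0&1&2&1&4&9&8\\
$23,45$&0&1&0&1&3&1&3&9&8\\
$12,45$&0&2&0&0&2&2&3&9&8\\
$12,23$&0&1&0&1&2&2&3&9&7\\
$12,23,13$&0&1&1&1&1&2&3&9&7\\
$23,34$&1&0&0&1&2&2&3&9&7\\
$23,34,24$&1&0&0&1&1&1&4&8&9\\
$12,23,45$&0&1&1&0&2&2&3&9&8\\
$12,23,13,45$&0&1&1&1&2&2&2&9&7\\\hline
\end{tabular}
\caption{The integers $n_e$ in Lemma \ref{lem:ineq}; in every row $n_{12}=n_{23}=n_{45}=0$}\label{tab}
\end{table}

\begin{Lemma}\label{lem:lower}
$\rho\geq(155+8\sqrt{386})/7$.
\end{Lemma}

\begin{proof}
Rescale a $5$-feasible interval $[1,b]$ to $[\gamma,\gamma+10]$, so that $b=1+10/\gamma$. The representing measure then has mass $1$. For $1\leq t\leq\frac32$, put $s=\gamma+\frac{31}4-\frac32t$. Then $s\geq3t$ and $\gamma\leq s<s+3t\leq\gamma+10$. By Lemma \ref{lem:ineq},
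$$0\leq\int_\gamma^{\gamma+10}G(y)\,dy+9s+8t=\frac{39}8-6\gamma-\frac{11}2t+\frac52t^2-\frac12(t-\gamma)_+^2.$$
Taking $t=1$ gives $\gamma\leq5/16$. We may therefore take $t=(11-2\gamma)/8$, which gives $20\gamma^2+148\gamma\leq35$. This is equivalent to $b\geq(155+8\sqrt{386})/7$.
\end{proof}

\subsection{$v/u$ above $\rho$}

\begin{Lemma}\label{lem:triples}
Let $b>19$ and $J=[2,b-1]$. Let $\mathcal W$ be the cone of total loads of measures on arrangements consisting of two twins and a single. Then $\one_J+\zeta\in\mathcal W$ for every measure $\zeta$ on $J$ with $|\zeta|\leq(b-19)/3$.
\end{Lemma}

\begin{proof}
If $d,y,z\in J$ and $d=y\pm z$, then two twins at distance $d$ and a suitable single have load $2(2\delta_d+\delta_y+\delta_z)$. Put $\ell=b-3$ and $\sigma=(2\ell-8)/3$. For every $d\in J$, some subset of $J$ of measure at least $\sigma$ splits into pairs that all have difference $d$ or all have sum $d$:
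\begin{itemize}
\item If $d\leq\ell/2$, each maximal progression in $J$ with difference $d$ has at least two terms. Pairing consecutive terms covers at least two thirds of $J$.
\item If $\ell/2<d\leq(2\ell+4)/3$, the pairs $\{y,y+d\}\subset J$ cover measure $2(\ell-d)\geq\sigma$.
\item If $d>(2\ell+4)/3$, the pairs $\{y,d-y\}$ cover $[2,d-2]$, which has measure $d-4\geq\sigma$.
\end{itemize}
After scaling down, we obtain a measure $\phi_d\leq\one_J$ of mass $\sigma$ with $\sigma\delta_d+\phi_d\in\mathcal W$.

For a measure $\xi$ on $J$, let $K\xi=\sigma^{-1}\int(\one_J-\phi_y)\,d\xi(y)$. Then
$$\xi-K\xi+\frac{|\xi|}\sigma\one_J\in\mathcal W,\qquad|K\xi|=\frac{\ell-\sigma}\sigma|\xi|.$$
As $2\sigma-\ell=(b-19)/3>0$, we may take $\xi=\sum_{i\geq0}K^i\zeta$. This gives $\zeta+\frac{3|\zeta|}{b-19}\one_J\in\mathcal W$ for every measure $\zeta$ on $J$. The case $\zeta=\one_J$ shows that $\one_J\in\mathcal W$, and the lemma follows.
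\end{proof}

\begin{Lemma}\label{lem:5stable}
The interval $[\gamma,1]$ is $5$-stable for all $0\leq\gamma<1/\rho$.
\end{Lemma}

\begin{proof}
Choose a $5$-feasible interval $[1,b]$ with $\gamma b<1$. By Lemma \ref{lem:lower}, $b>41$. It suffices to verify the hypothesis of Lemma \ref{lem:extend}. To a bar of length $d\in[0,b]$, add a twin at $y$ and a single at $z$. The load is
$$2\delta_{|y|}+2\delta_{|y-d|}+\delta_{|z|}+\delta_{|z-d|}+2\delta_{|y-z|}.$$

If $d\geq b/2$, take $y$ uniform on $[2,d/2-1]$ and $z=d-y$. The average load is
$$\frac1{d-6}\left(6\cdot\one_{[2,d/2-1]}+6\cdot\one_{[d/2+1,d-2]}+2\cdot\one_{[2,d-4]}\right)\leq\frac8{d-6}\one_J.$$
If $d<b/2$, put $a=(b-5-d)/4$, take $w$ uniform on $[0,a]$, and set $y=-2-2w$ and $z=d+2+3a-w$. The average load is
$$\frac1a\left(\one_{[2,2+3a]}+\one_{[d+2,d+2+3a]}+2\cdot\one_{[d+4+3a,b-1]}\right)\leq\frac8{b-5-d}\one_J.$$
These density bounds are at most $1$ for all $d$, and at most $8/(b-8)$ on the support of $\pi$.

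Let $|\zeta|\leq\eps$, and put $\theta=16/(b-8)+\eps$. Bars distributed as $\pi+\zeta$ produce a load that is at most $\theta\one_J$ and has mass at least $16$. The load still needed is thus $(1-\theta)\one_J+\zeta'$, where $\zeta'$ is a measure on $J$ with $|\zeta'|\leq\theta(b-3)-16$. Lemma \ref{lem:triples} supplies it if
$$\theta(b-3)-16\leq(1-\theta)(b-19)/3.$$
For $\eps=0$ this reads $240\leq(b-24)(b-19)$, which holds strictly. Hence it holds for small $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The bounds on $\rho$ were proved above. Part (1) follows from Lemmas \ref{lem:inflate} and \ref{lem:stable}(2). Part (2) follows from Lemmas \ref{lem:5stable} and \ref{lem:stable}(2), with $\gamma_1=1/(\rho+\eps)$.
\end{proof}

\section{Applications}\label{sec:app}

In this section we apply Theorem \ref{thm:dec} with $\lambda=1$.

\subsection{Perfect difference matrices}

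For odd $n$, a \emph{perfect difference matrix} PDM$(k,n)$ is a $k\times n$ matrix over $\{0,\dots,n-1\}$ in which the difference of any two rows lists the integers of $[-n/2,n/2]$. The spectrum for four rows was determined in \cite{zgw,zzc}.

\begin{Theorem}
A PDM$(5,n)$ exists for all sufficiently large odd $n$.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem:5stable} and \ref{lem:stable}(3), the ruler $z=(0,1,2,3,4)$ gives a robust layout with ten classes. Let $N=n$, and let class $e$ of $X$ consist of the integers in $nJ_e$. Then $\beta(X)=n\beta(\partial(nz))$, so $X$ decomposes into $n$ rulers. Subtract $nz$ from each, translate it to have least entry $0$, and use the results as columns.
\end{proof}

Equivalently, there is an additive sequence of four permutations of the integers in $[-n/2,n/2]$ for all large odd $n$ (see \cite[Lemma 1.1]{zzc}).

\subsection{Difference triangle sets}

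The \emph{length} of a block is its largest difference. The lengths in a $(12m+1,4,1)$-PDF sum to at least $5m^2+m$. Motivated by the use of difference triangle sets in staircase codes, \cite[Section 7]{lfwz} asks whether this bound is attained.

\begin{Theorem}
For all sufficiently large $m$, some $(12m+1,4,1)$-PDF has lengths summing to $5m^2+m$.
\end{Theorem}

\begin{proof}
Take $E_1=\{12,34\}$, $E_2=E\setminus E_1$, $J_1=[0,2]$ and $J_2=[2,6]$. With $y$ as in Lemma \ref{lem:stable}(3), sorting the marks of $(0,0,4,4)+4y$ gives (R1). For (R2), use the gaps $(d,\frac52,1)$ for $d\in J_1$. For $d\in J_2$, use $(\frac12,d,\frac12)$ if $d\leq4$, and $(\frac12,d-1,\frac12)$ otherwise.

Let $N=m$, and let the classes of $X$ be $\{1,\dots,2m\}$ and $\{2m+1,\dots,6m\}$. Their sums are $S_1=2m^2+m$ and $S_2=16m^2+2m$. If $x$ has gaps $(S_1,3m^2,0)$, then $\beta(X)=\beta(\partial x+(m-1)\partial0)$. So $X$ is decomposable. Every ruler satisfies $4x_{14}=2\sum_{e\in E_1}x_e+\sum_{e\in E_2}x_e$. Hence the lengths sum to $(2S_1+S_2)/4=5m^2+m$.
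\end{proof}

\subsection{Perfect systems without triples}

It is also asked in \cite[Section 7]{lfwz} whether Erd\H{o}s's conjecture on perfect systems remains true when all blocks must have more than three elements. The cases $\ell\equiv0,4\pmod6$ of the next theorem follow from \cite{lfwz,zgw}.

\begin{Theorem}
For all sufficiently large $\ell$, the set $\{1,\dots,\ell\}$ is partitioned by the positive differences of blocks of size four, at most two blocks of size five, and at most one block of size six.
\end{Theorem}

\begin{proof}
Choose $i\in\{0,1,2\}$ and $j\in\{0,1\}$ with $10i+15j\equiv\ell\pmod6$. Take $i$ subsets of size five and $j$ of size six from $\{2,4,\dots,2^{16}\}$, all disjoint. Their positive differences are distinct. Removing these from $\{1,\dots,\ell\}$ leaves a set that is balanced and $(\eps,\ell)$-close for the layout with $k=4$, one class and interval $[0,1]$. This layout is robust by Lemmas \ref{lem:4stable} and \ref{lem:stable}(1).
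\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem \ref{thm:four} leaves only finitely many pairs $(v,u)$ undecided for block size four, but our method does not identify the exceptions. Some do occur: there is no $(m,4,c)$-PSDS for $(m,c)=(2,1),(3,1),(3,2),(4,2)$ \cite{kt,zzc}. It would be interesting to know whether these are the only ones with $m\geq2c-1$.

For block size five, two questions remain. The first is to evaluate $\rho$, which is defined by a linear feasibility problem for measures. The second is to decide existence when $v/u$ tends to $\rho$. For block size four, the corresponding range was handled in Lemma \ref{lem:critical}, using the explicit extremal ruler $(0,1,4,6)$.

\appendix
\section{A $(47,5,20)$-PDF for Lemma \ref{lem:inflate}}\label{app}

Each block below is preceded by its multiplicity. The positive differences of these $46$ blocks cover each of $1,\dots,23$ exactly $20$ times.
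\begin{center}
\begin{tabular}{lll}
$5\times\{0,6,8,21,22\}$,&$1\times\{0,1,12,19,21\}$,&$5\times\{0,1,14,17,22\}$,\\
$1\times\{0,1,11,17,22\}$,&$2\times\{0,1,10,17,22\}$,&$1\times\{0,1,11,18,21\}$,\\
$1\times\{0,1,11,18,22\}$,&$3\times\{0,1,11,18,20\}$,&$1\times\{0,1,7,18,20\}$,\\
$2\times\{0,2,14,17,22\}$,&$4\times\{0,2,14,17,23\}$,&$2\times\{0,2,12,18,22\}$,\\
$1\times\{0,2,13,18,22\}$,&$1\times\{0,2,9,18,22\}$,&$5\times\{0,3,11,18,23\}$,\\
$4\times\{0,4,13,19,23\}$,&$3\times\{0,3,10,19,23\}$,&$3\times\{0,4,12,18,23\}$,\\
$1\times\{0,4,11,18,23\}$.
\end{tabular}
\end{center}

\end{document}
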